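\documentclass[11pt,a4paper]{amsart}

\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\realpart}{Re}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\jb}{\langle}{\rangle}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Wsp}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[A direct proof of point vortex stability]{A direct proof of the stability of solitary water waves with a point vortex}
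\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Varholm, Wahl\'en, and Walsh proved that small solitary capillary-gravity waves carrying a weak point vortex in deep water are conditionally orbitally stable. This paper gives a short proof of their theorem. We show by hand that an explicit combination of the energy and momentum is comparable to the squared distance from the orbit of the wave. No abstract Hamiltonian theory, spectral analysis, expansion of the Dirichlet--Neumann operator, or family of waves is needed. The argument also removes the symmetry hypothesis, weakens the a priori bound on the solution to an $H^2$ bound on the surface, and gives an estimate that is linear in the initial perturbation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A vortex moving beneath the surface of a body of water deforms that surface, and the deformation in turn changes the flow that transports the vortex. The two effects can balance, so that the vortex and a localized wave travel together at constant speed. Shatah, Walsh, and Zeng \cite{SWZ} constructed such waves in the presence of gravity and surface tension, and Varholm, Wahl\'en, and Walsh \cite{VWW} proved that they are stable. Our purpose is to give an elementary proof of the latter result.

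The fluid is two-dimensional, inviscid, and of unit density. At time $t$ it fills the region $\Omega=\{y<\eta(t,x)\}$ below a free surface $S$. Its velocity $v$ obeys the incompressible Euler equations, with gravitational acceleration $g>0$, away from a single point
\[
    q(t)=(\xi(t),-a(t))\in\Omega,
\]
where there is a point vortex of strength $\epsilon\neq0$. The vortex is advected by the part of $v$ that remains when its own singular field is subtracted. The surface moves with the fluid, and the pressure on it is proportional to its curvature, with coefficient of surface tension $b>0$.

One can write $v=\nabla\Phi+\epsilon\nabla\Theta$, where $\Phi$ is harmonic in $\Omega$ and $\Theta$ is an explicit function determined by $q$. With $\varphi\coloneqq\Phi|_S$, the problem becomes an evolution equation for $u=(\eta,\varphi,q)$, which is recalled in Section~\ref{formulation section}. It is invariant under the translations
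\[
    T(s)u\coloneqq(\eta(\cdot-s),\varphi(\cdot-s),q+se_1),
\]
and a \emph{solitary wave} with speed $c$ is a state $U=(\eta_*,\varphi_*,q_*)$ such that $T(ct)U$ is a solution. Distances are measured in the energy space $\X\coloneqq H^1(\R)\times\dot H^{1/2}(\R)\times\R^2$.

\begin{theorem}[Main result]
\label{main theorem}
Fix a compact interval $\cI\subset(0,\infty)$. Let $U$ be a solitary wave whose vortex lies at a depth in $\cI$, and for which $(\eta_*,\varphi_*)$, $c$, and $\epsilon\ne0$ are sufficiently small. Then for all $R,\rho>0$ there is a $\rho_0>0$ such that every solution $u$, on any interval $[0,t_0)$, with
\begin{equation}
    \label{a priori bound}
    \sup_{t\in[0,t_0)}\norm{\eta(t)}_{H^2}<R
\end{equation}
and $\norm{u(0)-U}_\X<\rho_0$ satisfies
\[
    \sup_{t\in[0,t_0)}\,\inf_{s\in\R}\,\norm{T(s)u(t)-U}_\X<\rho.
\]
\end{theorem}

The smallness condition is made explicit in Theorem~\ref{precise theorem}, which also bounds the distance to the orbit by a constant multiple of its initial value. These statements contain the main theorem of \cite{VWW}, that is, Theorem~1.1 there together with its precise form, Theorem~6.1. In that paper the wave is also assumed to be symmetric, and \eqref{a priori bound} is replaced by the stronger requirement that $\eta$ be bounded in $H^{3+}$, $\varphi$ in $\dot H^{5/2+}\cap\dot H^{1/2}$, and $a$ in $\R$.

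The proof in \cite{VWW} first extends the theory of Grillakis, Shatah, and Strauss \cite{GSS} to Hamiltonian systems on a scale of spaces with a state-dependent Poisson map. To apply it, one computes the second variation of $E-cP$, where $E$ is the energy and $P$ the momentum, extends it to $\X$, and determines its spectrum. One also expands a branch of waves in $\epsilon$ to find the sign of the moment of instability. The same framework was used by Le \cite{Le} to prove instability of waves with a dipole, and recently by Slease, Walsh, and Zhong \cite{SlWZ} to prove stability of fast waves with a point vortex in finite depth. We do not treat those problems here, nor the abstract theorems of \cite{VWW}.

Our approach is to estimate the conserved quantity
\begin{equation}
    \label{lyapunov}
    \cL(u)\coloneqq(E-cP)(u)-(E-cP)(U)+\epsilon^{-2}\bigl(P(u)-P(U)\bigr)^2
\end{equation}
directly. There are three observations. First, the vortex itself marks the position of the wave, so we may translate it to the line $x=0$. Second, if the surface is flattened and the potential in the bulk is kept as an unknown, then the irrotational kinetic energy is a polynomial. Its Taylor remainder can be written down exactly, and this shows that $E-cP$ controls the perturbation of $(\eta,\varphi)$, up to a small error involving the depth $a$. Third, $P/\epsilon$ equals $-a$ up to terms that are already under control, so the last term in \eqref{lyapunov} takes care of the depth.

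Several ingredients are borrowed. Combining energy and momentum to prove stability of solitary waves is due to Benjamin \cite{Benjamin}, and adding a nonlinear function of a conserved quantity is a familiar way to build Lyapunov functions \cite{HMRW,Stuart}. Variational principles with the bulk potential as an unknown go back to Luke \cite{Luke}. The notion of conditional stability, and the use of interpolation against an a priori bound, come from Mielke's work on irrotational waves \cite{Mielke}. The formulation and the functionals $E$ and $P$ are those of \cite{VWW}, which builds on \cite{SWZ} and on Rouhi and Wright \cite{RW}; the first variations in Lemma~\ref{variation lemma} also appear in \cite{VWW}, but we derive them here. The authors of \cite{VWW} suggested that direct variational methods, like those of Buffoni \cite{Buffoni} and Groves and Wahl\'en \cite{GW}, should apply to point vortices. Our argument is in that spirit, though it involves no minimizing sequences. Apart from the equations themselves, it relies only on textbook facts about Sobolev spaces and the Dirichlet problem, Cauchy's formula, and Hilbert's inequality.

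\subsection*{Plan of the article}
Section~\ref{formulation section} sets up the problem and shows that a solitary wave is a critical point of $E-cP$. The stability theorem is proved in Section~\ref{stability section}. Conservation of $E$ and $P$ is part of the definition of a solution in \cite{VWW}; for completeness, Appendix~\ref{conservation appendix} checks that it is automatic for classical solutions.

\section{Energy and momentum for water waves with a point vortex}
\label{formulation section}

\subsection{Nonlocal formulation}

We identify $(x,y)$ with $z=x+iy$, and write $p^\perp\coloneqq(-p_2,p_1)$ and $\jb{s}\coloneqq\sqrt{1+s^2}$. An integral without a domain is taken over $x\in\R$, with any function of $(x,y)$ in the integrand evaluated at $y=\eta(x)$. Potentials are understood modulo constants, and $\int\varphi k'$ denotes the pairing of $\dot H^{1/2}$ with $\dot H^{-1/2}$, so that
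\begin{equation}
    \label{pairing}
    \abs*{\int\varphi k'}\le\norm{\varphi}_{\dot H^{1/2}}\norm{k}_{H^1}.
\end{equation}
For $w=(\eta,\varphi)$ and $u=(w,q)$ we put
\[
    \norm{w}^2\coloneqq\norm{\eta}_{H^1}^2+\norm{\varphi}_{\dot H^{1/2}}^2,\qquad\norm{u}_\X^2\coloneqq\norm{w}^2+\abs{q}^2.
\]
As in \cite{VWW}, solutions and solitary waves take values in $\Wsp\cap\cO$, where
\[
    \Wsp\coloneqq H^{3+}\times(\dot H^{5/2+}\cap\dot H^{1/2})\times\R^2,\qquad\cO\coloneqq\{u\in\X:\abs{\eta(\xi)}<a\},
\]
and $+$ stands for a fixed positive increment of the exponent.

We use the following standard facts; see \cite[Chapters~2 and~3]{Lannes}. If $\eta$ is Lipschitz and $\varphi\in\dot H^{1/2}$, then the harmonic extension $\Phi$ is the unique minimizer of $\int_\Omega\abs{\nabla\Phi}^2$ among functions with trace $\varphi$. When $\eta=0$, the minimum is $\norm{\varphi}_{\dot H^{1/2}}^2$. The Dirichlet--Neumann operator is characterized by
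\begin{equation}
    \label{DN}
    \int_\Omega\nabla\Phi\cdot\nabla H\,dx\,dy=\int H\,G(\eta)\varphi\qquad\text{for all }H\in\dot H^1(\Omega).
\end{equation}
If $u\in\Wsp$, then $\nabla\Phi\in H^1(\Omega)\cap C(\overline\Omega)$ and $G(\eta)\varphi=(\Phi_y-\eta'\Phi_x)|_S$.

The vortex and its mirror image at $\bar q$ are described by
\[
    F=\Gamma+i\Theta\coloneqq\frac1{2\pi}\Log\frac{z-q}{\bar q-z},\qquad\gamma\coloneqq\Gamma|_S,
\]
with the principal branch of the logarithm. For $u\in\cO$, the function $F$ is holomorphic near the closed layer between $S$ and $\{y=0\}$, and $\Theta_x=-\Gamma_y$, $\Theta_y=\Gamma_x$. Since
\begin{equation}
    \label{Gamma}
    \Gamma=\frac1{4\pi}\log\left(1+\frac{4ay}{(x-\xi)^2+(y-a)^2}\right),
\end{equation}
$\Gamma$ vanishes on $\{y=0\}$, and in that layer it is $O(\jb{x}^{-2})$ along with all of its derivatives in $(x,y,q)$. Writing $\partial_p\coloneqq p\cdot\nabla_q$ for $p\in\R^2$, we also have
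\begin{equation}
    \label{dF}
    \partial_pF=\frac1{2\pi}\left(\frac{\bar p}{z-\bar q}-\frac p{z-q}\right),\qquad\partial_{e_1}\Theta=-\Theta_x.
\end{equation}

In this notation, the equations of motion \cite[Section~5.1]{VWW} are
\begin{equation}
    \label{system}
    \partial_t\eta=N,\qquad\partial_t\varphi+\epsilon(\partial_Y\Theta)|_S=-B,\qquad\partial_tq=Y,
\end{equation}
where
\begin{gather*}
    N\coloneqq G(\eta)\varphi+\epsilon\gamma',\qquad Y\coloneqq\nabla\Phi(q)-\frac{\epsilon}{4\pi a}e_1,\\
    B\coloneqq B_0+g\eta-b\left(\frac{\eta'}{\jb{\eta'}}\right)'+\epsilon\varphi'\Theta_x|_S+\frac{\epsilon^2}2\abs{\nabla\Gamma}^2|_S,\\
    B_0\coloneqq\frac{(\varphi')^2-2\eta'\varphi'G(\eta)\varphi-(G(\eta)\varphi)^2}{2\jb{\eta'}^2}.
\end{gather*}
In particular, a solitary wave with speed $c$ satisfies
\begin{equation}
    \label{steady}
    N=-c\eta',\qquad B=c(\varphi'+\epsilon\Theta_x|_S),\qquad Y=ce_1.
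\end{equation}

Let $u\in\Wsp\cap\cO$. The complex velocity $W\coloneqq\Phi_x-i\Phi_y$ is holomorphic in $\Omega$, and along $S$
\begin{equation}
    \label{W dz}
    W\,dz=W(1+i\eta')\,dx=(\varphi'-iG(\eta)\varphi)\,dx.
\end{equation}
Squaring this relation shows that
\begin{equation}
    \label{B0}
    B_0=\tfrac12\realpart\bigl(W^2(1+i\eta')\bigr)=\bigl(\tfrac12(\Phi_x^2-\Phi_y^2)+\eta'\Phi_x\Phi_y\bigr)\big|_S.
\end{equation}
Moreover, with $S$ oriented from left to right, Cauchy's formula gives
\begin{equation}
    \label{cauchy}
    \int_S\frac{W\,dz}{z-z_0}=
    \begin{cases}
        -2\pi iW(z_0)&\text{if }z_0\in\Omega,\\
        0&\text{if }z_0\notin\overline\Omega.
    \end{cases}
\end{equation}
There is no contribution from infinity. Indeed, $W\in L^2(\Omega)$ has bounded $L^2$ norm on a sequence of arcs $\Omega\cap\{\abs z=r_n\}$ with $r_n\to\infty$, and these arcs contribute $O(r_n^{-1/2})$.

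\subsection{Energy and momentum}

The substitution $f(x,y)=\Phi(x,y+\eta(x))$ moves the potential to the lower half-plane $\Hp$. The sum of the irrotational kinetic energy and the potential energy then becomes
\[
    Q(\eta,f)\coloneqq\frac12\int_\Hp\bigl((f_x-\eta'f_y)^2+f_y^2\bigr)\,dx\,dy+\int\Bigl(\frac g2\eta^2+b(\jb{\eta'}-1)\Bigr).
\]
For $\eta\in H^1\cap W^{1,\infty}$ and \emph{any} $f\in\dot H^1(\Hp)$ with trace $\varphi$, define
\begin{align}
    \cE(\eta,f,q)&\coloneqq Q(\eta,f)+\epsilon\int\varphi\gamma'+\epsilon^2J(\eta,q),\label{flat energy}\\
    J(\eta,q)&\coloneqq\frac12\int_\R\int_0^{\eta}\abs{\nabla\Gamma}^2\,dy\,dx+\frac{\log2a}{4\pi}.\notag
\end{align}
The energy and momentum are
\begin{equation}
    \label{E and P}
    E(u)\coloneqq\min_{f(\cdot,0)=\varphi}\cE(\eta,f,q),\qquad P(u)\coloneqq-\epsilon a-\int\varphi\eta'-\epsilon\int\gamma.
\end{equation}
Both are invariant under $T$. By the Dirichlet principle, the minimum is attained at the flattened harmonic extension of $\varphi$.

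Suppose that $k$ is $y$ or $\Gamma$, and that $H+iK$ is $F$ or $\partial_pF$. Since $k$ vanishes on $\{y=0\}$ and $(H_y-\eta'H_x)|_S=-(K|_S)'$, Green's identity in the layer gives
\begin{equation}
    \label{green}
    \int_\R\int_0^\eta\nabla k\cdot\nabla H\,dy\,dx=-\int k\,(K|_S)'=\int(k|_S)'K.
\end{equation}
In particular, $\int\gamma=\int\eta'\Theta$ and $\int_\R\int_0^\eta\abs{\nabla\Gamma}^2=\int\gamma'\Theta$. Thus \eqref{E and P} agrees with the definitions in \cite[Section~5.2]{VWW}.

Following \cite{VWW}, a \emph{solution} on $[0,t_0)$ is a function $u\in C([0,t_0);\Wsp\cap\cO)$ that satisfies \eqref{system} in the sense of distributions and conserves $E$ and $P$. Only continuity and the two conservation laws will be used.

\subsection{First variations}

\begin{lemma}[First variations]
\label{variation lemma}
Let $u\in\Wsp\cap\cO$, and let $f$ be the flattened harmonic extension of $\varphi$. Take $\zeta\in H^1\cap W^{1,\infty}$, $p\in\R^2$, and $h\in\dot H^1(\Hp)$ with trace $\psi$. The derivatives of $\cE$ and $P$ at $(\eta,f,q)$ in the direction $(\zeta,h,p)$ are
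\begin{align}
    D\cE&=\int B\zeta+\int N(\psi+\epsilon\partial_p\Theta)+\epsilon\,p\cdot Y^\perp,\label{DE}\\
    DP&=\int(\varphi'+\epsilon\Theta_x)\zeta-\int\eta'(\psi+\epsilon\partial_p\Theta)+\epsilon\,p_2.\label{DP}
\end{align}
In particular, if $u$ is a solitary wave with speed $c$, then $D\cE=c\,DP$.
\end{lemma}

\begin{proof}
By \eqref{DN}, the variation of $\cE$ in $f$ is $\int N\psi$.

The variation in $\eta$ of the integral over $\Hp$ is $-\int\zeta'j$, where $j(x)\coloneqq\int_{-\infty}^{\eta(x)}\Phi_x\Phi_y\,dy$. As $\Phi$ is harmonic, $\partial_x(\Phi_x\Phi_y)=\frac12\partial_y(\Phi_x^2-\Phi_y^2)$, and so $j'=B_0$ by \eqref{B0}. This variation is therefore $\int B_0\zeta$. The variation of $\gamma$ is $\Gamma_y\zeta=-\Theta_x\zeta$, and the other terms of $\cE$ give the other terms of $B$ by inspection.

For the variation in $q$, we use \eqref{green} with $k=\Gamma$ and $H=\partial_p\Gamma$ to find
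\[
    \partial_p\cE=-\epsilon\int\varphi'\partial_p\Gamma+\epsilon^2\int\gamma'\partial_p\Theta-\frac{\epsilon^2p_2}{4\pi a}.
\]
By \eqref{dF} and \eqref{cauchy}, $\int_SW\partial_pF\,dz=ipW(q)$. In view of \eqref{W dz}, the real part of this identity is
\[
    \int\varphi'\partial_p\Gamma+\int(G(\eta)\varphi)\,\partial_p\Theta=-p\cdot(\nabla\Phi(q))^\perp.
\]
Hence $\partial_p\cE=\epsilon\int N\partial_p\Theta+\epsilon\,p\cdot Y^\perp$, which proves \eqref{DE}.

Formula \eqref{DP} follows from \eqref{E and P}, because $\int\partial_p\Gamma=\int\eta'\partial_p\Theta$ by \eqref{green} with $k=y$. For the last assertion, insert \eqref{steady} into \eqref{DE}.
\end{proof}

\section{Stability of solitary waves with a point vortex}
\label{stability section}

We can now state the precise form of the result. There is no loss in placing the vortex of the solitary wave on the line $x=0$. Write
\[
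    \dist(u)\coloneqq\inf_{s\in\R}\norm{T(s)u-U}_\X.
\]

\begin{theorem}[Stability]
\label{precise theorem}
Given $g,b>0$ and a compact interval $\cI\subset(0,\infty)$, there is a $\delta>0$ with the following property. Let $U=(\eta_*,\varphi_*,(0,-a_*))\in\Wsp\cap\cO$ be a solitary wave with speed $c$, vortex strength $\epsilon\neq0$, and depth $a_*\in\cI$, such that
\begin{equation}
    \label{small}
    \norm{\eta_*}_{H^1}+\norm{\eta_*'}_{L^\infty}+\norm{\varphi_*}_{\dot H^{1/2}}+\norm{\varphi_*'}_{L^2}+\abs c+\abs\epsilon\le\delta.
\end{equation}
Then there is an $M>0$, and for each $R>0$ a $\rho_1>0$, such that every solution obeying \eqref{a priori bound} and $\dist(u(0))<\rho_1$ satisfies
\[
    \dist(u(t))\le M\dist(u(0))\qquad\text{for all }t\in[0,t_0).
\]
\end{theorem}

Theorem~\ref{main theorem} follows on taking $\rho_0=\min\{\rho_1,\rho/M\}$. Condition \eqref{small} holds whenever $c$ and $\epsilon$ are small and $(\eta_*,\varphi_*)$ is small in $H^k\times(\dot H^k\cap\dot H^{1/2})$ for some $k>3/2$, which is the setting of \cite{VWW}. The waves in \cite[Theorem~6.1]{VWW} are those that bifurcate from $(\eta,\varphi,c)=0$ in these spaces, so they satisfy \eqref{small} for all depths in $\cI$ once $\abs\epsilon$ is small.

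For the rest of the section, $U$ is a wave satisfying the hypotheses of Theorem~\ref{precise theorem}, and a star marks quantities associated with it. Constants $C$, including those implicit in $O(\cdot)$, depend only on $g$, $b$, and $\cI$. We set
\[
    r\coloneqq\min\{1,\tfrac14\min\cI\},\qquad\kappa\coloneqq\tfrac1{12}\min\{1,g,b\}.
\]
We begin with $\delta\le r/2$, and reduce $\delta$ finitely many times in a way that depends only on $g$, $b$, and $\cI$.

\subsection{Estimates for the augmented Hamiltonian}

Call a state \emph{centered} if $\xi=0$. It is then determined by $w=(\eta,\varphi)$ and $a$, and
\begin{equation}
    \label{splitting}
    \cE-cP=Q(\eta,f)+cI(w)+\epsilon\Lambda(w,a),
\end{equation}
where
\[
    I(w)\coloneqq\int\varphi\eta',\qquad\Lambda(w,a)\coloneqq\int\varphi\gamma'+c\Bigl(a+\int\gamma\Bigr)+\epsilon J.
\]
By \eqref{pairing}, $I$ is a bounded quadratic form in $w$. The next lemma shows that $\Lambda$ is also well behaved in the energy space, on the convex set
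\[
    \cK\coloneqq\{(w,a):\norm w\le r,\ \abs{a-a_*}\le r\}.
\]

\begin{lemma}[Vortex terms]
\label{vortex lemma}
On $\cK$, the functionals $\Lambda$ and $\int\gamma$ are smooth, and their first and second derivatives are bounded by $C$. Moreover, $\norm{\gamma}_{H^1}\le C$ and $\abs{\partial_a\int\gamma}\le C\norm w$ there.
\end{lemma}

\begin{proof}
On $\cK$ we have $\abs\eta\le r$ and $a\ge3r$. Let $k(x,y,a)$ be either $\Gamma$ or $\int_0^y\abs{\nabla\Gamma}^2$. By \eqref{Gamma}, $k$ and each of its derivatives is bounded by $C\jb x^{-2}$ for $\abs y\le r$. The composition of any of these with $y=\eta(x)$ is therefore bounded in $H^1\cap L^1$. The $n$th derivative of $(\eta,a)\mapsto k(\cdot,\eta,a)$ in the direction $(\zeta,\alpha)$ is $(\zeta\partial_y+\alpha\partial_a)^nk$, evaluated at $y=\eta$. Since multiplication by an $H^1$ function is bounded on $H^1\cap L^1$, its norm in that space is at most $C_n(\norm\zeta_{H^1}+\abs\alpha)^n$. Together with \eqref{pairing}, this proves all but the last bound. That one holds because $\partial_a\Gamma$ vanishes on $\{y=0\}$, so that $\abs{\partial_a\gamma}\le C\jb x^{-2}\abs\eta$.
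\end{proof}

To handle $Q$, we need to know that the velocity of the solitary wave is small on every vertical line.

\begin{lemma}[Vertical lines]
\label{vertical lemma}
For every $x\in\R$,
\[
    \int_{-\infty}^{\eta_*(x)}\abs{\nabla\Phi_*(x,y)}^2\,dy\le C\delta^2.
\]
\end{lemma}

\begin{proof}
By \eqref{W dz} and \eqref{steady}, $W_*\,dz=\mu\,dx$ on the surface, where $\mu\coloneqq\varphi_*'+i(c\eta_*'+\epsilon\gamma_*')$ has $\norm\mu_{L^2}\le C\delta$. Let $z_0=x+i(\eta_*(x)-\tau)$ with $\tau>0$. As $\abs{\eta_*'}\le1$, the distance from $z_0$ to the surface point above $x\pm s$ is at least $\max\{s,\tau-s\}\ge(s+\tau)/3$ for $s\geq0$. So \eqref{cauchy} gives
\[
    \abs{W_*(z_0)}\le\frac3{2\pi}\int_0^\infty\frac{\abs{\mu(x+s)}+\abs{\mu(x-s)}}{s+\tau}\,ds.
\]
The claim now follows from Hilbert's inequality \cite[Chapter~IX]{HLP}, which says that the integral operator with kernel $(s+\tau)^{-1}$ has norm $\pi$ on $L^2(0,\infty)$.
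\end{proof}

We come to the main estimate for the augmented Hamiltonian $E_c\coloneqq E-cP$.

\begin{lemma}[Energy inequality]
\label{energy lemma}
Let $u$ be centered, and put $\alpha\coloneqq a-a_*$. If $\norm{\eta'}_{L^\infty}\le1$, $\norm{w-w_*}\le\delta$, and $\abs\alpha\le\delta$, then
\[
    \kappa\norm{w-w_*}^2-C\delta\alpha^2\le E_c(u)-E_c(U)\le C\bigl(\norm{w-w_*}^2+\alpha^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $f_*$ be the flattened potential of the wave, and let $f\in\dot H^1(\Hp)$ be any function with trace $\varphi$. Set
\[
    \zeta\coloneqq\eta-\eta_*,\qquad h\coloneqq f-f_*,\qquad\sigma^2\coloneqq\norm\zeta_{H^1}^2+\norm{\nabla h}_{L^2(\Hp)}^2.
\]
Then $\sigma\ge\norm{w-w_*}$, with equality when $h$ is the harmonic extension of $\varphi-\varphi_*$ to $\Hp$.

By Lemma~\ref{variation lemma}, the first variation of $\cE-cP$ vanishes at the wave. Therefore
\[
    \Delta\coloneqq\cE(\eta,f,q)-cP(u)-E_c(U)
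\]
is the sum of the first-order Taylor remainders of the three terms in \eqref{splitting}. Those of $cI$ and $\epsilon\Lambda$ are $O(\delta(\sigma^2+\alpha^2))$ by \eqref{small} and Lemma~\ref{vortex lemma}.

To compute that of $Q$, let $(v_1,v_2)\coloneqq(\partial_xf_*-\eta_*'\partial_yf_*,\partial_yf_*)$, which is $\nabla\Phi_*$ in flattened coordinates. We have
\[
    f_x-\eta'f_y=v_1+(h_x-\eta_*'h_y-\zeta'v_2)-\zeta'h_y,\qquad f_y=v_2+h_y,
\]
so the remainder is exactly
\begin{multline*}
    \frac12\int_\Hp\bigl((h_x-\eta'h_y-\zeta'v_2)^2+h_y^2\bigr)\,dx\,dy-\int_\Hp\zeta'v_1h_y\,dx\,dy\\
    +\int_0^1(1-\tau)\int_\R\Bigl(g\zeta^2+\frac{b\,(\zeta')^2}{\jb{\eta_*'+\tau\zeta'}^3}\Bigr)\,dx\,d\tau.
\end{multline*}
Since $\zeta'$ depends only on $x$, Lemma~\ref{vertical lemma} gives $\norm{\zeta'v_j}_{L^2(\Hp)}\le C\delta\sigma$ for $j=1,2$. The terms containing $v_1$ or $v_2$ thus contribute $O(\delta\sigma^2)$. Because $\abs{\eta'},\abs{\eta_*'}\le1$, we also have
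\[
    \tfrac13\abs{\nabla h}^2\le(h_x-\eta'h_y)^2+h_y^2\le3\abs{\nabla h}^2,\qquad\tfrac13\le\jb{\eta_*'+\tau\zeta'}^{-3}\le1,
\]
so the sum of the other terms lies between $2\kappa\sigma^2$ and $C\sigma^2$. For small $\delta$, we conclude that
\[
    \kappa\sigma^2-C\delta\alpha^2\le\Delta\le C(\sigma^2+\alpha^2).
\]
By \eqref{E and P}, $E_c(u)-E_c(U)$ is the minimum of $\Delta$ over $f$. The lower bound follows by choosing the minimizer, and the upper bound by choosing $h$ harmonic in $\Hp$.
\end{proof}

Comparing the wave with the flat state shows that its size is controlled by the vortex strength. This takes the place of an asymptotic expansion.

\begin{corollary}
\label{size corollary}
We have $\norm{w_*}\le C\abs\epsilon$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{energy lemma} with $w=0$ and $a=a_*$. Using \eqref{splitting}, $Q\ge0$, and Lemma~\ref{vortex lemma}, we get
\[
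    \kappa\norm{w_*}^2\le-cI(w_*)+\epsilon\bigl(\Lambda(0,a_*)-\Lambda(w_*,a_*)\bigr)\le\delta\norm{w_*}^2+C\abs\epsilon\norm{w_*}.
\]
It suffices to take $\delta\le\kappa/2$.
\end{proof}

\subsection{Lyapunov function}

It remains to control the depth of the vortex, and for this we use the momentum. Define
\[
    d(u)\coloneqq\norm{T(-\xi)u-U}_\X=\norm{u-T(\xi)U}_\X.
\]
Both $d$ and the functional $\cL$ in \eqref{lyapunov} are invariant under $T$.

\begin{lemma}[Lyapunov function]
\label{lyapunov lemma}
There is a $C_0\ge1$, depending only on $g$, $b$, and $\cI$, such that
\[
    C_0^{-1}d(u)^2\le\cL(u)\le C_0\,d(u)^2
\]
whenever $\norm{\eta'}_{L^\infty}\le1$ and $d(u)\le\abs\epsilon$.
\end{lemma}

\begin{proof}
We may assume that $u$ is centered, so that $d(u)^2=\norm{w-w_*}^2+\alpha^2$. Let $\Pi\coloneqq(P(u)-P(U))/\epsilon$. By \eqref{E and P},
\[
    \Pi+\alpha=-\frac{I(w)-I(w_*)}\epsilon-\int(\gamma-\gamma_*).
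\]
Corollary~\ref{size corollary} and the hypothesis give $\norm w+\norm{w_*}\le C\abs\epsilon$, whence $\abs{I(w)-I(w_*)}\le C\abs\epsilon\norm{w-w_*}$. By Lemma~\ref{vortex lemma}, the last integral is at most $C\norm{w-w_*}+C\delta\abs\alpha$ in absolute value. For small $\delta$, then,
\[
    \abs{\Pi+\alpha}\le C\norm{w-w_*}+\tfrac12\abs\alpha,
\]
and so
\[
    C^{-1}d(u)^2\le\norm{w-w_*}^2+\Pi^2\le Cd(u)^2.
\]
Since $\cL(u)=E_c(u)-E_c(U)+\Pi^2$ and $\kappa\le1$, Lemma~\ref{energy lemma} now yields
\[
    (\kappa C^{-1}-C\delta)\,d(u)^2\le\cL(u)\le Cd(u)^2.
\]
A final reduction of $\delta$ completes the proof.
\end{proof}

\subsection{Proof of the stability theorem}

\begin{proof}[Proof of Theorem~\ref{precise theorem}]
We first compare $d$ with $\dist$. As $U\in\Wsp$, the number $\ell\coloneqq\norm{(\eta_*',\varphi_*',-e_1)}_\X$ is finite, and $\norm{T(s)U-U}_\X\le\ell\abs s$. Since $\abs\xi\le\norm{u-U}_\X$, it follows that $d(u)\le(1+\ell)\norm{u-U}_\X$. Applying this to all translates of $u$ gives
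\begin{equation}
    \label{d and dist}
    \dist(u)\le d(u)\le(1+\ell)\dist(u).
\end{equation}

Given $R>0$, let
\[
    d_0\coloneqq\min\Bigl\{\abs\epsilon,\frac1{4(R+\norm{\eta_*''}_{L^2})}\Bigr\}.
\]
If $\norm\eta_{H^2}<R$ and $d(u)\le d_0$, then $\zeta\coloneqq\eta(\cdot+\xi)-\eta_*$ satisfies
\[
    \norm{\zeta'}_{L^\infty}^2\le\norm{\zeta'}_{L^2}\norm{\zeta''}_{L^2}\le\tfrac14.
\]
Hence $\norm{\eta'}_{L^\infty}\le\frac12+\delta\le1$, and Lemma~\ref{lyapunov lemma} applies to $u$. This is the only use of the a priori bound.

Set $M\coloneqq C_0(1+\ell)$ and $\rho_1\coloneqq d_0/M$. Let $u$ be a solution obeying \eqref{a priori bound} with $\dist(u(0))<\rho_1$, so that $C_0\,d(u(0))<d_0$. At any time $t$ for which $d(u(t))\le d_0$, conservation of $\cL$ gives
\[
    d(u(t))^2\le C_0\cL(u(t))=C_0\cL(u(0))\le C_0^2\,d(u(0))^2<d_0^2.
\]
The continuous function $t\mapsto d(u(t))$ therefore never takes the value $d_0$, and this inequality holds on all of $[0,t_0)$. By \eqref{d and dist}, $\dist(u(t))\le M\dist(u(0))$.
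\end{proof}

\appendix

\section{Conservation of energy and momentum}
\label{conservation appendix}

Suppose that $u\in C([0,t_0);\Wsp\cap\cO)$ satisfies \eqref{system} and is $C^1$ with values in $(H^1\cap W^{1,\infty})\times\dot H^{1/2}\times\R^2$. We check that it conserves $E$ and $P$.

The flattened potential $f$ solves a coercive linear problem whose coefficients are polynomials in $\eta'\in L^\infty$. It is therefore $C^1$ in time with values in $\dot H^1(\Hp)$, and we may apply Lemma~\ref{variation lemma} with $(\zeta,h,p)=\partial_t(\eta,f,q)$. By \eqref{system},
\begin{align*}
    \frac{dE}{dt}&=\int BN-\int NB+\epsilon\,Y\cdot Y^\perp=0,\\
    \frac{dP}{dt}&=\int(\varphi'+\epsilon\Theta_x)N+\int\eta'B+\epsilon Y_2.
\end{align*}
The last expression is the value of \eqref{DE} in the direction $(\eta',f_x,-e_1)$. This direction is tangent to the translates of $(\eta,f,q)$, along which $\cE$ is constant. Hence $dP/dt=0$ as well.

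\end{document}
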